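# Sharp heterogeneous ubiquity and a mass transference principle for arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a mass transference principle for Hausdorff measures that holds for every finite Borel measure on $\mathbb R^d$, with no regularity, doubling or self-similarity assumption. We use it to determine exactly the measures and gauges for which Durand's heterogeneous ubiquity theorem holds. For a fixed separated family of balls, we give a necessary and sufficient condition for large intersection that involves no measure. This yields a Jarník-type zero–infinity law for approximation by rationals with prescribed digit counts.

## 1. Introduction

### 1.1 Conventions

We use the supremum norm on $\mathbb R^d$. We write $|E|$ for the diameter of $E$, $B(x,r)$ for the open ball, and $\mathcal L$ for Lebesgue measure. A *gauge* is a continuous nondecreasing function $g$ on $[0,\infty)$ with $g(0)=0$ such that $g(r)/r^d$ is positive and nonincreasing. A function with these properties near $0$ is extended by a constant. The Hausdorff measure and content are $\mathcal H^g$ and $\mathcal H^g_\infty$.

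Dyadic cubes are half-open and have side at most $1$. The *cost* of a family of cubes $Q_j$ is $\sum g(|Q_j|)$, and $\mathcal M^g(E)$ is the infimum of the costs of dyadic covers of $E$. For a nonempty open set $V$, we call $E$ *$g$-full in $V$* if
$$\mathcal M^g(E\cap\Omega)=\mathcal M^g(\Omega)\quad\text{for all open }\Omega\subset V.$$

Durand's class $\mathrm G^g(V)$ [Du2], which refines those of Falconer [Fa], consists of the $G_\delta$ sets that are $f$-full in $V$ for every gauge $f$ with $f/g\to\infty$ monotonically at $0$. It is closed under countable intersections. Its members satisfy $\mathcal H^g(F\cap\Omega)=\mathcal H^g(\Omega)$ for all open $\Omega\subset V$ (see §2).

### 1.2 Previous results

Let $m,\mu$ be finite Borel measures with support $[0,1]^d$, let $x_i\in[0,1]^d$, and let $r_i\to0$. Let $\lambda_j(x)$ be the $c$-adic cube of side $c^{-j}$ containing $x$. Put $h_{\beta,\varphi}(r)=r^{\beta-\varphi(r)}$. The corrections $\varphi,\phi,\psi$ below vanish at $0$ and are continuous and nondecreasing near $0$. The functions $r^{-\varphi(r)}$, $r^{-\phi(r)}$, $r^{-\psi(r)}$ are nonincreasing, and the first two are unbounded; see [Du1] for the precise classes.

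Following Barral and Seuret [BS1], Durand assumes:

1. For $m$-a.e. $x$, we have $\|x-x_i\|\le r_i/2$ for infinitely many $i$.
2. For $m$-a.e. $x$ and all large $j$, each $c$-adic cube $\lambda\subset3\lambda_j(x)\cap[0,1)^d$ of side $c^{-j}$ satisfies $m(\lambda)\le h_{\beta,\varphi}(|\lambda|)$.
3. The same cubes satisfy $|\lambda|^{\alpha+\psi(|\lambda|)}\le\mu(\lambda)\le|\lambda|^{\alpha-\psi(|\lambda|)}$.
4. For each $c$-adic cube $\lambda\subset[0,1)^d$, the restriction $m|_\lambda$ is equivalent to the copy of $m$ rescaled to $\lambda$.

We call these hypotheses (H1)–(H4). Let $I_M$ be the set of $i$ such that
$$M^{-1}(2r_i)^{\alpha+\psi(2r_i)}\le\mu(B(x_i,r_i))\le\mu(\overline B(x_i,r_i))\le M(2r_i)^{\alpha-\psi(2r_i)},$$
and put
$$E_t=\mathbb Z^d+\Big([0,1]^d\cap\limsup_{i\in I_M}B(x_i,r_i^t)\Big).$$
The main theorem of [Du1] states that, for some $M$,
$$E_1\in \mathrm G^{h_{\beta,\varphi}}(\mathbb R^d),\qquad E_t\in \mathrm G^{h_{\beta/t,\,2\varphi+\phi}}(\mathbb R^d)\quad(t\ge1,\ \text{any admissible }\phi).$$

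Related work goes in three directions.

* For Ahlfors regular measures, the mass transference principle of Beresnevich and Velani [BV] gives full Hausdorff measure. It was extended to open targets by Koivusalo and Rams [KR] (for dimension), Zhong [Zh] and He [He1].
* Eriksson-Bique [EB] transfers content bounds between two doubling gauges in complete metric spaces. His principle assumes a content bound in every ball of an open set.
* For singular measures, He [He2] obtains large intersection at the level of dimension when $m$ is quasi-self-conformal. Daviaud [Da] treats arbitrary $m$, as we now describe.

Daviaud's *essential content* is
$$\mathcal H^{m,g}_\infty(E)=\inf\{\mathcal H^g_\infty(E\setminus N):m(N)=0\}.$$
Define $\mathcal H^{m,g}$ from $\mathcal H^g$ in the same way. A sequence of balls $B_i$ with $|B_i|\to0$ is *$m$-covering* if, for some $\kappa>0$, every open set $O$ contains disjoint balls from any given tail of the sequence with total mass at least $\kappa m(O)$. This holds whenever $\limsup vB_i$ is $m$-conull for some $v<1$ [Da].

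For such a sequence, and open sets $U_i\subset B_i$ with $\mathcal H^{m,s}_\infty(U_i)\ge m(B_i)$, Daviaud proves
$$\dim\limsup U_i\ge\min(s,\underline{\dim}_H m).$$
He also obtains positive measure for an unspecified gauge built during the proof. His theorem does not decide the measure for a prescribed gauge at the critical dimension.

### 1.3 New results

The first theorem is the Hausdorff measure form of Daviaud's principle, for every gauge and with countable intersections.

**Theorem A.** *Let $m$ be any finite Borel measure on $\mathbb R^d$ and $g$ any gauge. Let $(B_i)$ be $m$-covering, and let $U_i\subset B_i$ be open sets such that, for some $\kappa>0$,*
$$\mathcal H^{m,g}_\infty(U_i)\ge\kappa\, m(B_i).$$
*Then $F=\limsup U_i$ satisfies the following for every open set $\Omega$:*

* *(a) $\mathcal H^g(F\cap\Omega)\ge\mathcal H^{m,g}(\Omega)$;*
* *(b) $\mathcal H^g_\infty(F\cap\Omega)\ge9^{-d}\,\mathcal H^{m,g}_\infty(\Omega)$ if $|\Omega|\le1$;*
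* *(c) $F\cap\Omega$ is not $\sigma$-finite for $\mathcal H^g$, provided that $m(\Omega)>0$ and $m$ vanishes on sets of finite $\mathcal H^g$-measure.*

*The same conclusions hold for any countable intersection of such sets $F$ and of $m$-conull $G_\delta$ sets.*

Call a measure $m$ carried by an open set $V$ *quasi-invariant in $V$* if there is a dense subgroup $\Gamma\subset\mathbb R^d$ such that $m(N+\gamma)=0$ for every null set $N\subset V$ and every $\gamma\in\Gamma$. Hypothesis (H4) implies this for $m|_{(0,1)^d}$.

**Corollary 1.** *Let $(B_i)$ be $m$-covering and let $U_i\subset B_i$ be open.*

* *(a) Suppose that $m$ is quasi-invariant in $V$ and not singular to $\mathcal H^g$. If $U_i\subset V$ and $\mathcal H^g_\infty(U_i)\ge\kappa m(B_i)$, then $\limsup U_i\in\mathrm G^g(V)$.*
* *(b) Suppose that $m$ is self-similar with support $X$, overlaps allowed, and that $0<s<\dim m$. If $\mathcal H^s_\infty(U_i\cap X)\ge\kappa m(B_i)$, then $X\cap\limsup U_i$ has non-$\sigma$-finite $\mathcal H^s$-measure in every open set meeting $X$.*

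Next we characterise when heterogeneous ubiquity holds.

**Theorem B.** *Let $m$ be a finite Borel measure carried by a nonempty open set $V$, let $g$ be a gauge, and let $t\ge1$. Put $h(r)=g(r^t)$, and let $m_h$ be the part of $m$ that is absolutely continuous with respect to $\mathcal H^h$. The following are equivalent.*

1. *Whenever $r_i\to0$ and $\limsup B(x_i,r_i)$ is $m$-conull, we have $\limsup B(x_i,r_i^t)\in\mathrm G^g(V)$.*
2. *Every $m_h$-conull set is $g$-full in $V$.*

*If $m$ is quasi-invariant in $V$, both are equivalent to $m_h\ne0$.*

**Corollary 2 (optimal form of Durand's theorem).** *Assume (H3) and (H4). There is $M$ such that, for every $t\ge1$ and every gauge $g$, with $h(r)=g(r^t)$:*

* *if $m$ is not singular to $\mathcal H^h$, then $E_t\in\mathrm G^g(\mathbb R^d)$ for every family satisfying (H1);*
* *if $m$ is singular to $\mathcal H^h$, then $\mathcal H^g(E_t)=0$ for some family satisfying (H1).*

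*Under (H2), the first case holds for $g(r)=h_{\beta,\varphi}(r^{1/t})$.*

For Bernoulli measures the criterion is an explicit series test, given in §4.4. For a particular family of balls, smaller gauges may work. The next theorem identifies them for separated families.

**Theorem C.** *Let $g$ be a gauge with $\sum_{k\ge0}g(2^{-k}r)\le Cg(r)$ for $r\le1$. Let $0<\rho_i\le r_i\to0$. Suppose that, for each $n$, no point lies in more than $C$ of the balls $B(x_i,r_i)$ with $2^{-n-1}<\rho_i\le2^{-n}$. Then $\limsup B(x_i,\rho_i)\in\mathrm G^g(V)$ if and only if*
$$\limsup_{i\notin J}B(x_i,r_i)\in\mathrm G^g(V)\quad\text{for every }J\text{ with }\sum_{i\in J}g(\rho_i)<\infty.$$

We apply this to the problem that motivated [BS2] and [Du1]. Fix a base $c\ge2$. For a reduced fraction $p/q$, put $n(q)=\lfloor2\log_cq\rfloor$. Let $D(p/q)\in\mathbb Z_{\ge0}^c$ count the occurrences of each digit among the first $n(q)$ digits of $p/q$ after the point. For $k\in\mathbb Z_{\ge0}^c$, put
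$$|k|=\sum_bk_b,\qquad T(k)=\frac{|k|!}{\prod_bk_b!}.$$

**Theorem D.** *For each $\eta>0$ there is $L_0=L_0(c,\eta)$ with the following property. Let $L\ge L_0$, and let $A$ be any set of vectors $k$ with $\min_bk_b\ge\eta|k|$. Let $\rho$ be regularly varying at infinity with index $-\tau<-2$. Let $g$ be a gauge, for $d=1$, that is regularly varying at $0$ with index $s>0$. Put*
$$W_L(A)=\{x\in\mathbb R:|x-p/q|<\rho(q)\text{ for infinitely many reduced }p/q\text{ with }\operatorname{dist}(D(p/q),A)\le L\}.$$
*If the series*
$$\sum_{k\in A}T(k)\,g\big(\rho(c^{|k|/2})\big)$$
*converges, then $\mathcal H^g(W_L(A))=0$. If it diverges, then $W_L(A)\in\mathrm G^g(\mathbb R)$, and in particular $\mathcal H^g(W_L(A))=\infty$.*

For example, let $\pi$ be a non-uniform positive probability vector with base-$c$ entropy $\alpha$, and let $t>1$. For his set $E_t^{\rm Dev}$, defined by rationals with digit frequencies near $\pi$, Durand obtains the gauges
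$$r^{\alpha/t}\exp\big(3(\log\tfrac1r)^{7/8+\varepsilon}\big).$$
In §7 we give a complete series test for this set. The transition occurs on the other side of $r^{\alpha/t}$, at
$$r^{\alpha/t}\exp\Big(-a_*\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}\Big),$$
with an explicit $a_*>0$. Theorem D does not cover $\tau=2$, exact digit counts ($L=0$), or simultaneous approximation.

## 2. Contents and intersections

Write $\mathcal M=\mathcal M^g$. Let $3Q$ be the union of a dyadic cube $Q$ and its $3^d-1$ neighbours. We use the elementary bounds
$$g(1)\mathcal L\le\mathcal M,\qquad \mathcal H^g_\infty\le\mathcal M\le3^d\mathcal H^g,\qquad \mathcal M(E)\le3^d\mathcal H^g_\infty(E)\ \text{ if }|E|\le1.\tag{2.1}$$
In particular, $\mathcal M$, $\mathcal H^g_\infty$ and $\mathcal H^g$ have the same null sets.

**Merging.** Suppose that a dyadic family covers $\mathcal L$-almost all of an open set $\Omega$. Keep only its maximal members. Let $R$ be a maximal dyadic cube in $\Omega$ that lies in no member. The members meeting $R$ are subcubes of total volume $|R|^d$. Since $g(r)/r^d$ is nonincreasing, their cost is at least $g(|R|)$. Replace them by $R$.

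Doing this for every such $R$ does not increase the cost, and changes the union only by a Lebesgue null set. Afterwards, every dyadic cube contained in $\Omega$ lies in a single member. In particular, $\mathcal M(\operatorname{int}Q)=g(|Q|)$.

**Lemma 2.1.** *For $E\subset\mathbb R^d$, the following are equivalent.*

* *(a) $E$ is $g$-full in $V$.*
* *(b) There is $\delta>0$ such that $\mathcal M(E\cap Q)\ge\delta|Q|^d$ for all sufficiently small dyadic $Q\subset V$.*
* *(c) For every open $\Omega\subset V$, every dyadic cover of $E\cap\Omega$ of finite cost covers $\mathcal L$-almost all of $\Omega$.*

*If $E$ is a $G_\delta$ set, these are equivalent to $E\in\mathrm G^g(V)$.*

For open sets, the sufficiency of a bound like (b) is due to He [He1].

*Proof.* The implication (a)⇒(b) follows from (2.1), and (c)⇒(a) follows by merging.

Assume (b), and let $(Q_j)$ be a cover as in (c). The function $u=\sum_jg(|Q_j|)|Q_j|^{-d}\mathbf 1_{Q_j}$ is integrable. Let $x\in\Omega\setminus\bigcup Q_j$, and let $Q\ni x$ be a small dyadic cube. Every $Q_j$ meeting $Q$ lies in $Q$, so $\int_Qu\ge\delta|Q|^d$. But $u(x)=0$. By Lebesgue's differentiation theorem, such points $x$ form a null set. This proves (c).

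If $f/g\to\infty$ at $0$, then (b) for $g$ implies (b) for $f$. Hence $g$-full $G_\delta$ sets belong to $\mathrm G^g(V)$.

Conversely, let $E\in\mathrm G^g(V)$ and let $(Q_j)$ be as in (c). Choose $\delta_k\downarrow0$ with
$$g(\delta_k)+\sum_j\min\{g(|Q_j|),g(\delta_k)\}\le2^{-k}.$$
Then $f=\sum_k\min\{g,g(\delta_k)\}$ is a gauge, $f/g\to\infty$ monotonically, and the cover has finite $f$-cost. Since $E$ is $f$-full, condition (c) for $f$ gives the conclusion. ∎

The proof works with any upper bound on the sides of the cubes, and (b) does not depend on that bound. So our definition of $\mathrm G^g(V)$ agrees with Durand's, in which the bound depends on $f$.

For a finite Borel measure $m$, put
$$\mathcal M_m(E)=\inf\{\mathcal M(E\setminus N):m(N)=0\}.$$
The infimum is attained, because countable unions of null sets are null. The next lemma is classical for $\mathcal M$; see [Ro].

**Lemma 2.2.** *If $E_k\uparrow E$, then $\mathcal M(E_k)\to\mathcal M(E)$ and $\mathcal M_m(E_k)\to\mathcal M_m(E)$.*

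*Proof.* For the first claim we may assume that $\sup_k\mathcal M(E_k)<\infty$. Take covers $\mathcal C_k$ of $E_k$ with cost at most $\mathcal M(E_k)+\varepsilon2^{-k}$. The maximal cubes of $\bigcup_k\mathcal C_k$ cover $E$. Let $\mathcal R_k$ consist of those that first appear in $\mathcal C_k$.

For $n\ge k$, let $\mathcal C_{n,k}$ consist of the cubes of $\mathcal C_n$ lying in a cube of $\mathcal R_k$. Replacing $\mathcal R_k$ by $\mathcal C_{n,k}$ in $\mathcal C_k$ gives another cover of $E_k$. Hence
$$\operatorname{cost}\mathcal R_k\le\operatorname{cost}\mathcal C_{n,k}+\varepsilon2^{-k}.$$
Summing over $k\le n$ gives $\sum_{k\le n}\operatorname{cost}\mathcal R_k\le\mathcal M(E_n)+2\varepsilon$, which proves the first claim.

For the second, remove one null set that attains the infimum for every $E_k$, and apply the first claim. ∎

Call an open set $W$ *$m$-dense* if $\mathcal M_m(W\cap\Omega)=\mathcal M_m(\Omega)$ for all open $\Omega$. Open $m$-conull sets are $m$-dense.

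**Proposition 2.3.** *If $F=\bigcap_nW_n$ with each $W_n$ open and $m$-dense, then*
$$\mathcal M(F\cap\Omega)\ge3^{-d}\mathcal M_m(\Omega)\quad\text{for all open }\Omega,\tag{2.2}$$
*and $F$ satisfies conclusions (a)–(c) of Theorem A.*

*Proof.* For (2.2) we adapt Falconer's compactness argument [Fa]. Let $0\le a<\mathcal M_m(\Omega)$ and $\Omega_0=\Omega$. By $m$-density and Lemma 2.2, we can successively choose bounded open sets $\Omega_n$ with
$$\overline{\Omega}_n\subset\Omega_{n-1}\cap W_n,\qquad\mathcal M_m(\Omega_n)>a.$$
If dyadic cubes $Q_j$ cover $F\cap\Omega$, the interiors of the $3Q_j$ cover $\bigcap_n\overline\Omega_n$. By compactness they cover some $\overline\Omega_n$. Thus $a<3^d\sum g(|Q_j|)$. This proves (2.2), and (b) follows from (2.1).

For (a), we may assume that $\mathcal H^g(F\cap\Omega)<\infty$. The finite measure $\mathcal H^g|_{F\cap\Omega}$ is outer regular and vanishes on $\Omega\setminus F$. So for each $\varepsilon>0$ there is an open set $O$ with $\Omega\setminus F\subset O\subset\Omega$ and $\mathcal H^g(F\cap O)<\varepsilon$. By (2.1) and (2.2),
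$$\mathcal M_m(\Omega\setminus F)\le\mathcal M_m(O)\le9^d\varepsilon.$$
Hence $\mathcal H^g(\Omega\setminus(F\cup N))=0$ for some $m$-null set $N$. It follows that $\mathcal H^{m,g}(\Omega)\le\mathcal H^g(\Omega\setminus N)\le\mathcal H^g(F\cap\Omega)$.

For (c), suppose that $F\cap\Omega$ is $\sigma$-finite. Then it is the union of an $\mathcal H^g$-null set and countably many compact sets $K_j$ of finite $\mathcal H^g$-measure. Each $\mathbb R^d\setminus K_j$ is open and $m$-conull. Adding these sets to the $W_n$ and applying (2.2) gives $\mathcal M_m(\Omega)=0$. So $\Omega$ is the union of an $m$-null set and an $\mathcal H^g$-null set. This forces $m(\Omega)=0$, a contradiction. ∎

Take $m$ equivalent to $\mathcal L|_V$. Merging gives $\mathcal M_m(\Omega)=\mathcal M(\Omega\cap V)$ for open $\Omega$, so open sets that are $g$-full in $V$ are $m$-dense. Also, $\mathcal H^g$ is either a multiple of $\mathcal L$ or infinite on every set of positive Lebesgue measure. Lemma 2.1 and Proposition 2.3 therefore give the properties of $\mathrm G^g(V)$ stated in §1.1; compare [Du2, He1].

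## 3. Proof of Theorem A

Call an open set $W$ *$m$-thick* if there is $\kappa>0$ such that every open set $O$ contains a countable family of disjoint balls $B_k$ with
$$\sum_km(B_k)\ge\kappa m(O),\qquad\mathcal H^{m,g}_\infty(W\cap B_k)\ge\kappa m(B_k).$$
Under the hypotheses of Theorem A, each tail $\bigcup_{i\ge N}U_i$ is $m$-thick. So the theorem follows from the next proposition.

**Proposition 3.1.** *A countable intersection of open sets, each $m$-thick or $m$-conull, satisfies conclusions (a)–(c) of Theorem A.*

*Proof.* The statement does not involve the dyadic grid, and $m$ charges at most countably many hyperplanes normal to each coordinate axis. We may therefore translate the grid so that the boundaries of all dyadic cubes are $m$-null. By Proposition 2.3, it suffices to show that an $m$-thick set $W$ is then $m$-dense.

Let $\Omega$ be open, and let $(Q_j)$ be a dyadic family of finite cost covering $m$-almost all of $W\cap\Omega$. Put
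$$Y_n=\bigcup_{j>n}3Q_j,\qquad Z_n=\Omega\setminus\Big(Y_n\cup\bigcup_j\overline Q_j\Big).$$
We claim that $m(Z_n)=0$.

Otherwise there is a compact set $K\subset Z_n$ with $m(K)>0$. Fix $p\ge n$, and choose an open set $O$ with
$$K\subset O\subset\Omega\setminus\bigcup_{j\le p}\overline Q_j,\qquad m(O\setminus K)\le\tfrac12\kappa m(K).$$
Take the balls $B_k\subset O$ given by thickness, and discard those that miss $K$. The remaining balls have total mass at least $\kappa m(K)/2$.

Suppose that $Q_j$ meets a remaining ball $B_k$. Then $j>p$. Moreover $|Q_j|\le|B_k|$, since otherwise $B_k\subset3Q_j\subset Y_n$, and $Y_n$ misses $K$. Hence $B_k\cap3Q_j$ has volume at least $|Q_j|^d$. As the balls are disjoint, each $Q_j$ meets at most $3^d$ of the remaining balls.

The cubes meeting $B_k$ cover $m$-almost all of $W\cap B_k$. Summing over the remaining balls gives
$$\tfrac12\kappa^2m(K)\le\sum_k\mathcal H^{m,g}_\infty(W\cap B_k)\le3^d\sum_{j>p}g(|Q_j|).$$
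This is false for large $p$, which proves the claim.

Thus the cubes $Q_j$, together with $Y_n$, cover $m$-almost all of $\Omega$. Therefore
$$\mathcal M_m(\Omega)\le\sum_jg(|Q_j|)+3^d\sum_{j>n}g(|Q_j|).$$
Letting $n\to\infty$ and taking the infimum over covers gives $\mathcal M_m(\Omega)\le\mathcal M_m(W\cap\Omega)$. ∎

## 4. The optimal heterogeneous ubiquity theorem

### 4.1 Two lemmas and Corollary 1

**Lemma 4.1.** *Suppose that every $m$-conull set is $g$-full in $V$. Then*
$$\mathcal H^{m,g}_\infty(U)\ge3^{-d}\mathcal M(U)\quad\text{for open }U\subset V\text{ with }|U|\le1,$$
*and every countable intersection of $m$-thick sets belongs to $\mathrm G^g(V)$.*

*Proof.* The inequality follows from (2.1). For the second statement, apply conclusion (b) of Proposition 3.1 to the interiors of dyadic cubes in $V$, and use Lemma 2.1. ∎

The next lemma uses the translation argument behind classical zero–infinity laws; see [BDK].

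**Lemma 4.2.** *If $m$ is quasi-invariant in $V$ and not singular to $\mathcal H^g$, then every $m$-conull set is $g$-full in $V$.*

*Proof.* We may take $\Gamma$ countable. Let $N\subset V$ be $m$-null. The set $E=\mathbb R^d\setminus(N+\Gamma)$ is $\Gamma$-invariant, $m$-conull, and disjoint from $N$. Since $m$ is not singular, $a=\mathcal H^g_\infty(E\cap Q_0)>0$ for some unit cube $Q_0$.

For any dyadic cube $Q$, the cube $Q_0$ is covered by $(2/|Q|)^d$ translates of $Q$ by elements of $\Gamma$. Hence
$$\mathcal M(E\cap Q)\ge\mathcal H^g_\infty(E\cap Q)\ge2^{-d}a|Q|^d,$$
and Lemma 2.1 applies. ∎

*Proof of Corollary 1.* Part (a) follows from Lemmas 4.1 and 4.2.

For (b), Daviaud [Da] proves that for $s<\dim m$ there is $\delta>0$ such that $\mathcal H^{m,s}_\infty(U)\ge\delta\,\mathcal H^s_\infty(U\cap X)$ for every open set $U$. The measure $m$ vanishes on sets of dimension at most $s$, and $X$ is a conull $G_\delta$ set. Apply Theorem A(c). ∎

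### 4.2 Proof of Theorem B

The function $h$ is nondecreasing and doubling. We have $m_h=m|_{\mathbb R^d\setminus Z}$, where $Z$ is an $\mathcal H^h$-null Borel set of maximal $m$-measure. We use the following standard consequence of the $5r$-covering lemma:
$$\mathcal H^h\Big\{x:\limsup_{r\to0}\frac{m(B(x,r))}{h(r)}=\infty\Big\}=0.\tag{4.1}$$

**(2)⇒(1).** By (4.1), $m_h$ is carried by the union of the closed sets
$$A_k=\{x:m(B(x,r))\le kh(r)\text{ for all }0<r\le1\}.$$
The measure $\nu=\sum_{k\ge1}2^{-k}k^{-1}m_h|_{A_k}$ is equivalent to $m_h$. It satisfies $\nu(B)\le h(2|B|)$ for every ball with $|B|\le1/2$.

Put $U_i=B(x_i,r_i^t)$. By Lemma 4.1, it suffices to show that each tail $\bigcup_{i\ge N}U_i$ is $\nu$-thick.

Let $O$ be open. Then $\nu$-almost every $x\in O$ is the centre of arbitrarily small balls $B=\overline B(x,2r_i)\subset O\cap V$ with $x\in B(x_i,r_i)$, $i\ge N$ and $r_i\le1/8$. By the Besicovitch–Vitali covering theorem, which holds for any norm, a countable disjoint family of these balls covers $\nu$-almost all of $O$.

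Each such $B$ contains $U_i$, and $U_i$ contains a dyadic cube of side greater than $r_i^t/2$. By Lemma 4.1,
$$\mathcal H^{\nu,g}_\infty(U_i)\ge6^{-d}h(r_i)\ge6^{-d}8^{-dt}h(8r_i)\ge6^{-d}8^{-dt}\nu(B).$$
This proves thickness.

**(1)⇒(2).** First let $W$ be an open $m_h$-conull set. Choose balls $B(y_i,s_i)$ with $\sum h(s_i)<\infty$ whose limsup contains $Z$. Add a sequence of balls contained in $W$, with radii at most $1$ and tending to $0$, whose limsup is $W$.

The combined sequence has $m$-conull limsup. By (1), the set $W\cup\limsup B(y_i,s_i^t)$ is $g$-full in $V$. The second set in this union is $\mathcal H^g$-null, because $\sum g(s_i^t)<\infty$. So $W$ is $g$-full in $V$.

Now let $E$ be any $m_h$-conull set. Let $Q\subset V$ be dyadic, let $Q'$ be the closed concentric cube of half the side, and let $(Q_j)$ cover $E\cap Q$. The open set
$$W=(\mathbb R^d\setminus Q')\cup\bigcup_j\operatorname{int}3Q_j$$
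contains $E$, so it is $g$-full in $V$. Hence
$$3^d\sum_jg(|Q_j|)\ge\mathcal M(W\cap\operatorname{int}Q')=\mathcal M(\operatorname{int}Q')\ge2^{-d}g(1)|Q|^d.$$
By Lemma 2.1, $E$ is $g$-full in $V$.

**The quasi-invariant case.** If $m_h=0$, then (2) fails for the empty set. Suppose that $m_h\neq0$. A set is $m_h$-null exactly when it is the union of an $m$-null set and an $\mathcal H^h$-null set. So $m_h$ is also quasi-invariant in $V$. Since $m_h\ll\mathcal H^h\le\mathcal H^g$, Lemma 4.2 applied to $m_h$ gives (2). ∎

### 4.3 Proof of Corollary 2

Let $V=(0,1)^d$. By (H4), translations between $c$-adic subcubes of equal size preserve null sets. So $m|_V$ is quasi-invariant in $V$, with $\Gamma=\mathbb Z[1/c]^d$. If $m$ is not singular to $\mathcal H^h$, then neither is $m|_V$, by (H4) applied to a cube inside $V$.

Let $x\in V$ satisfy (H3), and suppose that $\|x-x_i\|\le r_i/2$ with $r_i$ small. Choose $j,j'$ such that $r_i/(2c)<c^{-j}\le r_i/2$ and $2r_i\le c^{-j'}<2cr_i$. Then
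$$\lambda_j(x)\subset B(x_i,r_i)\subset\overline B(x_i,r_i)\subset3\lambda_{j'}(x)\subset V.$$
For small $r\le r'\le4cr$, the monotonicity assumptions on $\psi$ give
$$r^{\psi(r)}\le (r')^{\psi(r')}\le(4cr)^{\psi(r)}\le2r^{\psi(r)}.$$
Thus (H3) implies that $i\in I_M$, for some $M=M(c,d,\alpha)$.

By (H1), $\limsup_{i\in I_M}B(x_i,r_i)$ is therefore $m|_V$-conull. Theorem B shows that $E_t$ is $g$-full in $V$. As $E_t$ is a periodic $G_\delta$ set, Lemma 2.1 gives $E_t\in\mathrm G^g(\mathbb R^d)$.

If $m$ is singular, cover an $\mathcal H^h$-null carrier infinitely often by balls $B(x_i,r_i/2)$, with $x_i\in[0,1]^d$ and $\sum h(r_i)<\infty$. Then (H1) holds and $\mathcal H^g(E_t)=0$.

Finally, $h_{\beta,\varphi}(r^{1/t})$ is a gauge, and (H2) gives $m\ll\mathcal H^{h_{\beta,\varphi}}$ by the mass distribution principle. ∎

### 4.4 Bernoulli measures

Let $m$ be the Bernoulli measure with positive weights $p_a$, not all equal, on the $c^d$ subcubes of the unit cube. This includes the non-uniform products of multinomial measures in [Du1]. Put
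$$\beta=-\sum_ap_a\log_cp_a,\qquad\sigma^2=\sum_ap_a(\log p_a+\beta\log c)^2.$$
Suppose that $g(c^{-tn})=c^{-\beta n}\exp(\sigma\theta_n\sqrt n)$ for large $n$, with $\theta_n\uparrow\infty$. Then *the first case of Corollary 2 holds if and only if*
$$\sum_n\frac{\theta_n}{n}\,e^{-\theta_n^2/2}<\infty.\tag{4.2}$$

The comparison of $m$ with $\mathcal H^h$ is a classical argument. Under $m$, the quantity $S_n=\log m(\lambda_n(x))+n\beta\log c$ is a sum of bounded, centred, independent and identically distributed variables of variance $\sigma^2$. Feller's test [Fe] says that the event "$S_n>\sigma\theta_n\sqrt n$ infinitely often" has probability $0$ if (4.2) holds, and probability $1$ otherwise.

If (4.2) holds, then almost everywhere $m(\lambda_n(x))\le h(c^{-n})$ for large $n$. So $m\ll\mathcal H^h$.

Otherwise the series also diverges for $\theta_n+1/\theta_n$. So almost surely
$$\frac{m(\lambda_n(x))}{h(c^{-n})}>\exp(\sigma\sqrt n/\theta_n)\quad\text{for infinitely many }n.$$
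Along these $n$ we have $\theta_n=o(\sqrt n)$, because $S_n=o(n)$. By (4.1), $m$ is singular to $\mathcal H^h$.

For example, $\theta_n^2=2\log\log n+a\log\log\log n$ is admissible exactly when $a>3$.

## 5. Proof of Theorem C

We may assume that $r_i\le1$. Put $U_i=B(x_i,\rho_i)$ and $B_i=B(x_i,r_i)$.

If $\sum_{i\in J}g(\rho_i)<\infty$, then $\limsup_{i\in J}U_i$ is $\mathcal H^g$-null. So $\limsup_{i\notin J}B_i$ contains $\limsup U_i$ up to an $\mathcal H^g$-null set. This proves necessity.

For sufficiency, it is enough to verify Lemma 2.1(c) for each tail $W=\bigcup_{i\ge N}U_i$. Let $\Omega\subset V$ be open, and let $(Q_j)$ be a cover of $W\cap\Omega$ of finite cost. After merging, every dyadic cube in $W\cap\Omega$ lies in some $Q_j$.

Let $I'=\{i\ge N:U_i\subset\Omega\}$. For $i\in I'$, the dyadic cube containing $x_i$ with side in $(\rho_i/2,\rho_i]$ lies in $U_i$. So there is $j(i)$ with
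$$x_i\in Q_{j(i)},\qquad|Q_{j(i)}|>\rho_i/2.$$
Define $J=\{i\in I':|Q_{j(i)}|<r_i\}$.

If $i\in J$, then $Q_{j(i)}\subset B_i$. The overlap hypothesis gives, for each $j$,
$$\sum_{i\in J,\ j(i)=j}g(\rho_i)\le C\sum_{k\ge0}g(2^{1-k}|Q_j|)\le2^dC^2g(|Q_j|).$$
Hence $\sum_{i\in J}g(\rho_i)<\infty$. By assumption, $F'=\limsup_{i\notin J}B_i$ is $g$-full in $V$.

If $i\in I'\setminus J$, then $B_i\subset3Q_{j(i)}$. Put $\Omega_n=\Omega\setminus\bigcup_{j\le n}\overline Q_j$. Each point of $F'\cap\Omega_n$ lies in a ball $B_i\subset\Omega_n$ with $i\ge N$ and $i\notin J$. Such an index belongs to $I'$ and has $j(i)>n$. Therefore
$$g(1)\mathcal L(\Omega_n)\le\mathcal M(\Omega_n)=\mathcal M(F'\cap\Omega_n)\le3^d\sum_{j>n}g(|Q_j|)\longrightarrow0.$$
So the cubes cover almost all of $\Omega$. ∎

## 6. Proof of Theorem D

Let $H$ denote entropy in base $c$. We use the standard estimate
$$(|k|+1)^{-c}\,c^{|k|H(k/|k|)}\le T(k)\le c^{|k|H(k/|k|)}.\tag{6.1}$$
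Put $g_k=g(\rho(c^{|k|/2}))$. Regular variation gives $g_k=c^{-|k|(s\tau/2+o(1))}$.

Suppose that $k\in A$, that $\|D(p/q)-k\|\le L$, and that $q$ is large. Then $q\asymp c^{|k|/2}$. Since all coordinates of $k$ are comparable to $|k|$, we obtain
$$g(\rho(q))\asymp g_k,\qquad T(D(p/q))\asymp T(k).\tag{6.2}$$
Finally, distinct reduced fractions with $n(q)=j$ are more than $c^{-j-1}$ apart.

### 6.1 Convergence

A $c$-adic interval of length $c^{-j}$ contains at most $c$ reduced fractions with $n(q)=j$. So at most $cT(l)$ reduced fractions in $[0,1)$ have $D(p/q)=l$.

By (6.2), convergence of the series implies $\sum g(\rho(q))<\infty$, where the sum is over the admissible fractions in $[0,1)$. The natural covers and periodicity give $\mathcal H^g(W_L(A))=0$.

### 6.2 Random words with fixed digit counts

**Lemma 6.1.** *Suppose that $\min_bk_b\ge\eta|k|/2$, and choose a word with digit counts $k$ uniformly at random. Fix a block of $\ell$ consecutive positions. Suppose that the digits before the block determine a list of at most $R$ words of length $\ell$. Then the block belongs to this list with probability at most $R\varepsilon_\ell$, where*
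$$\varepsilon_\ell=(\ell+1)^c(1-\eta/4)^{\eta\ell/4}.$$

*Proof.* Reveal the digits of the block one at a time, without looking at the other positions. While fewer than $\eta\ell/4$ digits have been revealed, the next takes any given value with conditional probability at most
$$\frac{1-\eta/2}{1-\eta/4}\le1-\frac\eta4.$$
So the block equals any specified word with probability at most $(1-\eta/4)^{\eta\ell/4}$.

Given all the digits outside the block, its count vector $l$ is determined, and its $T(l)$ arrangements are equally likely. The probability in the lemma is therefore at most
$$R\sum_l\frac{\mathbb P(\text{the block has counts }l)}{T(l)}.$$
Each summand is the probability of one specified word, and there are at most $(\ell+1)^c$ summands. ∎

Fix a finite word $u$ of length $|u|$, and let $\lambda\subset[0,1)$ be its $c$-adic interval. Let $k\in A$, with $n=|k|$ large in terms of $u$. Let $k'$ be $k$ minus the count vector of $u$. Then
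$$\min_bk'_b\ge\tfrac12\eta|k'|,\qquad T(k')\ge(\eta/2)^{|u|}T(k).\tag{6.3}$$
Choose $v$ uniformly among the words with counts $k'$. Let $\lambda_{uv}$ be the interval of the word $uv$, and let $x$ be its left endpoint.

**Lemma 6.2.** *There is $L_0=L_0(c,\eta)$ such that, for $n$ large in terms of $u$, the following holds with probability at least $3/4$. There is a reduced fraction $p/q\in[0,1)$ with*
$$n-L_0\le n(q)\le n,\qquad\|D(p/q)-k\|\le L_0,$$
$$|x-p/q|\le c^{L_0-n},\qquad\lambda_{uv}\subset B(p/q,3q^{-2}).$$

*Proof.* By Dirichlet's theorem, choose a reduced fraction with $q\le c^{n/2}$ and $|x-p/q|\le1/(qc^{n/2})$. The last inclusion in the lemma then holds. With $j=n(q)\le n$, we have
$$|x-p/q|\le c^{-(n+j)/2}.\tag{6.4}$$

Fix a value of $j$, and put $\ell=\lfloor(n-j)/4\rfloor$. For large $n$ we have $j+\ell\ge n/4-1\ge|u|$. So the block of positions $j+\ell+1,\dots,j+2\ell$ lies in $v$.

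By separation, the first $j$ digits of $x$ leave at most $3c+1$ candidates for $p/q$. Since $j+2\ell\le(n+j)/2$, inequality (6.4) leaves at most three possibilities for the block for each candidate. Lemma 6.1 gives
$$\mathbb P(n(q)=j)\le(9c+3)\,\varepsilon_{\lfloor(n-j)/4\rfloor}.$$
The sequence $(\varepsilon_\ell)$ is summable. So there is an integer $L_1=L_1(c,\eta)$ with $\mathbb P(n(q)\le n-L_1)\le1/8$. Outside this event, $|x-p/q|\le c^{L_1-n}$.

Choose an integer $L_0>L_1$ with $4\varepsilon_{L_0-L_1}\le1/8$. Suppose that $x$ is within $c^{L_1-n}$ of an endpoint of $\lambda_{n-L_0}(x)$. Then its digits in positions $n-L_0+1,\dots,n-L_1$ form one of the two smallest or two largest words of that length. By Lemma 6.1, this has probability at most $1/8$.

Outside these two events, $p/q\in\lambda_{n-L_0}(x)$. Both $D(p/q)$ and $k$ then count the same first $n-L_0$ digits, together with at most $L_0$ further digits. Hence $\|D(p/q)-k\|\le L_0$. ∎

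### 6.3 Divergence

We apply Theorem C in $V=(0,1)$ to the admissible fractions in $[0,1)$ with large denominator. The outer radii are $3q^{-2}$ and the inner radii are $\rho(q)$.

The hypothesis on $g$ follows from regular variation with $s>0$. Comparable values of $\rho(q)$ force comparable values of $q$, so the overlap hypothesis follows from the separation of reduced fractions.

Let $J$ be a set of admissible fractions with $\sum_Jg(\rho(q))<\infty$. Fix $N$, and let $W'$ be the union of the balls $B(p/q,3q^{-2})$ over admissible $p/q\notin J$ with $q\ge N$. Since $\mathrm G^g(V)$ is closed under countable intersections, it suffices to show that $W'$ is $g$-full in $(0,1)$.

**Step 1: choosing $k$.** Fix $s<s'<s''<s\tau/2$. By (6.1), the vectors with $H(k/|k|)<s''$ contribute a finite amount to $\sum T(k)g_k$. So the series still diverges over
$$A'=\{k\in A:H(k/|k|)\ge s''\}.$$
In particular, $s''\le1$.

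Let $J_k$ consist of the fractions in $J$ with $\|D(p/q)-k\|\le L$. Each fraction belongs to boundedly many $J_k$, so (6.2) gives $\sum_{k\in A}\#J_k\,g_k<\infty$. Hence there is a sequence of vectors $k\in A'$ along which
$$|k|\to\infty,\qquad\#J_k/T(k)\to0.$$

Fix $u$ and $\lambda$ as in §6.2, and take $k$ far along this sequence. In Lemma 6.2, a given fraction serves at most $2c^{L_0}+1$ words $v$. By (6.3), the words served by fractions of $J$ have probability tending to $0$. The denominators in that lemma also tend to infinity. Therefore
$$\mathbb P(\lambda_{uv}\subset W')\ge\tfrac12.\tag{6.5}$$

**Step 2: a mass distribution.** Let $l_j$ be the count vector of the first $j$ digits of $v$. Hoeffding's inequality for sampling without replacement [Ho] gives
$$\mathbb P\big(\|l_j/j-k'/|k'|\|>\delta\big)\le2c\,e^{-2\delta^2j}.$$
Choose $\delta$ so that probability vectors within $2\delta$ of each other have entropies within $(s''-s')/2$. For large $n$ we have $\|k'/|k'|-k/n\|\le\delta$. By (6.1) and a union bound, there is $j_0=j_0(c,s',s'')$ such that, with probability at least $3/4$,
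$$T(l_j)\ge c^{s'j-j_0}\quad\text{for all }0\le j\le|k'|.\tag{6.6}$$

Keep the words $v$ that satisfy both (6.6) and $\lambda_{uv}\subset W'$. Spread the probability of each one uniformly over $\lambda_{uv}$. By (6.5), this gives a measure $\nu$ on $W'\cap\lambda$ of mass at least $1/4$.

A specified prefix of $v$ with counts $l$ has probability at most $1/T(l)$, because its rearrangements are equally likely. So (6.6) gives
$$\nu(\lambda')\le c^{j_0}\big(|\lambda'|/|\lambda|\big)^{s'}$$
for every $c$-adic interval $\lambda'\subset\lambda$ of length at least $c^{-n}$. The bound extends to shorter intervals because $s'\le1$.

By the mass distribution principle, $\mathcal H^{s'}_\infty(W'\cap\lambda)\ge\delta'|\lambda|^{s'}$, with $\delta'>0$ independent of $\lambda$. Now $g(r)\ge r^{s'}$ near $0$, and every dyadic interval contains a $c$-adic interval of comparable length. So $W'$ satisfies Lemma 2.1(b) in $(0,1)$.

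Theorem C and periodicity give $W_L(A)\in\mathrm G^g(\mathbb R)$. ∎

## 7. Digit frequencies

Let $\pi$ be a positive probability vector, let $\alpha=H(\pi)$, and let $t>1$. Let $w(n)\to\infty$, with $w(n)=o(n)$ and $w(n+1)-w(n)=O(1)$. Let $(e_q)$ be a bounded sequence. Define $W$ as the set of $x$ such that $|x-p/q|<q^{-2t}$ for infinitely many reduced fractions with
$$\|D(p/q)-n(q)\pi\|\le w(n(q))+e_q.$$
Let $T_n$ be the number of words of length $n$ whose count vector is within $w(n)$ of $n\pi$.

**Corollary 3.** *For $g$ as in Theorem D, we have $\mathcal H^g(W)=0$ if $\sum_nT_n\,g(c^{-tn})<\infty$, and $W\in\mathrm G^g(\mathbb R)$ otherwise.*

*Proof.* Let $A_a=\{k:\|k-|k|\pi\|\le w(|k|)+a\}$. After deleting finitely many vectors, $A_a$ satisfies the hypothesis of Theorem D with $\eta=\min_b\pi_b/2$. For large $a$,
$$W_{L_0}(A_{-a})\subset W\subset W_{L_0}(A_a).$$
Each $k\in A_a$ with $|k|$ large lies within bounded distance of a vector in $A_{-a}$ with the same coordinate sum: move $k$ towards $|k|\pi$ and round. So the series of Theorem D for $A_{-a}$, $A_0$ and $A_a$ converge or diverge together. ∎

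**Durand's set.** For irreducible rationals, the set $E_t^{\rm Dev}$ of [Du1] corresponds to $w(n)=2\sqrt{n\log\log(n\log c)}$. Put
$$\gamma=\max\Big\{\sum_bz_b\log\frac1{\pi_b}:\ \|z\|\le1,\ \sum_bz_b=0\Big\},$$
which is positive unless $\pi$ is uniform. By (6.1) and Taylor's formula,
$$\log T_n=\alpha n\log c+(\gamma+o(1))\,w(n).$$
Consider the gauges
$$g_a(r)=r^{\alpha/t}\exp\Big(-a\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}\Big),$$
and put $a_*=2\gamma/\sqrt{t\log c}$. Corollary 3 gives $E_t^{\rm Dev}\in\mathrm G^{g_a}(\mathbb R)$ for $a<a_*$, and $\mathcal H^{g_a}(E_t^{\rm Dev})=0$ for $a>a_*$.

**Bounded discrepancy.** Replace the tolerance $w(n(q))+e_q$ by a sufficiently large constant. The resulting set lies between $W_{L_0}(A)$ and some $W_L(A)$, where $A$ consists of the vectors with $|k|$ large and $\|k-|k|\pi\|\le1$. For these vectors, Stirling's formula gives
$$T(k)\asymp c^{\alpha|k|}\,|k|^{-(c-1)/2}.$$
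So the critical measure $\mathcal H^{\alpha/t}$ of this set is infinite in bases $2$ and $3$, and zero in every base $c\ge4$.
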